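\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\OC}{\Omega_{\mathtt C}}
\newcommand{\VC}{V_{\mathtt C}}
\newcommand{\Exp}{\operatorname{Exp}}
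\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Thermal $P(\phi)_2$ Fields without Cut-offs\\ by Multiple Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard and J\"akel on the
existence of the translation invariant $P(\phi)_2$ model at positive
temperature. It also shows that the cutoff states converge in norm on each
local algebra, and that convergence and clustering are exponential.
\end{abstract}

\tableofcontents

\section{Introduction}

The thermal $P(\phi)_2$ model goes back to H\o egh-Krohn \cite{HK}. Its
Euclidean version lives on a cylinder. He observed that, read along the axis
of the cylinder, it is the vacuum theory on a circle, whose Hamiltonian $H$
has a simple and isolated lowest eigenvalue. G\'erard and J\"akel
\cite{GeJ1,GeJ2} combined this idea with the perturbation theory of Klein and
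Landau \cite{KL}. Their main theorem states that the spatially cutoff KMS
states converge on the $C^*$-algebra generated by the local von Neumann
algebras $\cR(I)$. The limit is a locally normal, translation invariant and
clustering KMS state, whose Green's functions come from an OS-positive path
space \cite[Theorems 6.4, 6.6, 7.2, 7.4]{GeJ2}. The later papers
\cite{GeJ3,JR} rely on their proof, and we know of no other.

The difficulty is that the Euclidean measure directly describes only
functions of the field, whereas $\cR(I)$ also contains functions of the
momentum and is weakly closed. In \cite{GeJ2} the Euclidean correlations are
controlled by a time-dependent heat equation and then continued to real time.
The local algebras are shown to be factors, so that weak$^*$ limit points are
locally normal by a theorem of Takesaki and Winnink \cite{TW}. Finally, an
approximation theorem for local symmetric semigroups shows that the time
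translates of the field generate $\cR(I)$, and hence that there is only one
limit point.

The construction of the state given here needs none of these steps. Its
outline is as follows. A Weyl operator acts on functions of the Euclidean
field by a shift, followed by multiplication with a local function.
Therefore each linear combination $A$ of Weyl operators localized in an
interval $I$ defines a \emph{transfer operator} $K_I(A)$ on the Hilbert space
of the circle. Normalize $H$ so that its lowest eigenvalue is $0$. If the
interaction is cut off to an interval $J$ which extends $I$ by $s$ on the left
and $s'$ on the right, the KMS state is
\begin{equation}\label{intro1}
\omega_J(A)=\frac{(\e^{-sH}1,\,K_I(A)\,\e^{-s'H}1)}{(1,\e^{-|J|H}1)} .
\end{equation}
The main point is the inequality
\begin{equation}\label{intro2}
\|K_I(A)\|\le\|A\| .
\end{equation}
It holds because $(K_I(A)^*K_I(A))^n$ is itself a transfer operator, namely
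that of a product of $2n$ reflected and translated copies of $A$. By
(\ref{intro2}) and the spectral gap of $H$, the right-hand side of
(\ref{intro1}) converges uniformly for $\|A\|\le1$. So $\omega_J$ converges
\emph{in norm} on $\cR(I)$, and all the properties of the limit follow.

The ingredients have a long history. The use of $H$ is due to
H\o egh-Krohn, and the construction of the dynamics is that of Glimm and Jaffe
\cite{GJ1}, as in \cite{GeJ2}. The representation of the momentum by shifts of
the field is classical \cite{A1}. Multiple reflections are the mechanism
behind the chessboard estimates, see \cite{FILS} and
\cite[Chapter~10]{GJ2}. For quantum spin chains exponential clustering is a
theorem of Araki \cite{A3}, and inserting observables into a spatial transfer
operator is a familiar device; a recent instance, which also uses repeated
insertions, is \cite{Ta}. We are not aware of an earlier proof, for the
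$P(\phi)_2$ model, of (\ref{intro2}) or of the resulting estimates
(\ref{rate}) and (\ref{cluster}).

\subsection{Content of this paper}

Sections \ref{free} and \ref{models} fix the notation and state the known
facts that we use. They concern the free field and the two models with a
bounded interaction region. No result of \cite{GeJ2} is used.

In Section \ref{transfer} we define the operators $K_I(A)$ and prove
(\ref{intro2}).

In Section \ref{limit} we remove the cutoff from the dynamics (Theorem
\ref{dyn}) and from the state (Theorem \ref{state}).

In Section \ref{path} we obtain the Euclidean part of the theorem from the
same transfer operators: the measure (Theorem \ref{measure}), the formulas for
its generating functional and moments (Proposition \ref{formulas}), and the
path space (Theorem \ref{pathspace}). This section is not needed for Section
\ref{limit}.

Appendix \ref{app} contains an elementary lemma on holomorphic functions.

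\section{The free thermal field}\label{free}

We fix $m>0$, $\beta>0$ and a real polynomial $P$ which is bounded from below.
Intervals $I,I',J$ are open and bounded. Test functions are real, and scalar
products are antilinear in the first argument.

\subsection{The Araki--Woods representation}

Let $\epsilon=(-\partial_x^2+m^2)^{1/2}$ and
$\rho=(\e^{\beta\epsilon}-1)^{-1}$. Let $\cH$ be the bosonic Fock space over
$L^2(\R)\oplus L^2(\R)$, with vacuum $\Omega$, and write
$\Phi(y)=a^*(y)+a(y)$. Set
\[
\lambda=\epsilon\oplus(-\epsilon),\qquad
\kappa f=\Bigl(\frac{1+\rho}{2\epsilon}\Bigr)^{1/2}f\oplus
\Bigl(\frac{\rho}{2\epsilon}\Bigr)^{1/2}f .
\]
The free Liouvillean is $L=\dd\Gamma(\lambda)$, and
$\tau^\circ_t(A)=\e^{\ii tL}A\e^{-\ii tL}$. For $f,g\in C_0^\infty(\R)$ the
field, the momentum and the Weyl operators are
\[
\varphi(f)=\Phi(\kappa f),\qquad \pi(g)=\Phi(\ii\lambda\kappa g),\qquad
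W(f,g)=\e^{\ii\varphi(f)}\e^{\ii\pi(g)} .
\]
One has $[\varphi(f),\pi(g)]=\ii(f,g)$. The $W(f,g)$ are linearly independent,
since they map $\Omega$ to multiples of distinct coherent vectors.

Let $\cW(I)$ be the $*$-algebra of finite linear combinations of the $W(f,g)$
with $f,g\in C_0^\infty(I)$. The \emph{local algebra} is $\cR(I)=\cW(I)''$.
(Allowing all $f\in H^{-1/2}$ and $g\in H^{1/2}$ with support in $I$, as in
\cite{GeJ2}, gives the same algebra, by mollification.) The norm closure of
$\bigcup_I\cR(I)$ is denoted by $\cA$. The algebras of disjoint intervals
commute, and finite propagation speed for the Klein--Gordon equation gives
\begin{equation}\label{speed}
\tau^\circ_t(\cR(I))\subset\cR(I_{t}),\qquad I_t:=I+[-|t|,|t|] .
\end{equation}

The space translations $\alpha_x(W(f,g))=W(f(\cdot-x),g(\cdot-x))$ are
unitarily implemented. Let $\Theta$ be the second quantization of the map
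$y(x)\mapsto\overline{y(-x)}$. It is an antiunitary involution, and with
$\check f(x)=f(-x)$ we have
\begin{equation}\label{PT}
\Theta W(f,g)\Theta=W(-\check f,\check g).
\end{equation}

\subsection{The Gaussian measure}

Let $S_\beta=\R/\beta\Z$ and $Q=\cS'_\R(S_\beta\times\R)$, with its Borel
$\sigma$-algebra $\Sigma$. Let $\dd\phi_C$ be the centered Gaussian measure
with covariance $C=(-\partial_t^2-\partial_x^2+m^2)^{-1}$, and let $\E$ be its
expectation. We write $U(t)$ for the translations in $t$, and $r$ and $R$ for
the reflection $t\mapsto-t$ acting on test functions and on functions on $Q$,
respectively. We work in the algebra
\[
\cL=\bigcap_{1\le p<\infty}L^p(Q,\Sigma,\dd\phi_C),
\]
with the topology given by all the $L^p$ norms. It contains $\phi(k)$ and
$\cE(k):=\e^{\phi(k)-C(k,k)/2}$ for each $k$ in the real Sobolev space
$H^{-1}$, whose norm is $\|k\|_{-1}=C(k,k)^{1/2}$. In particular it contains
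the sharp-time and sharp-space fields
\[
\phi(t,f)=\phi(\delta_t\otimes f),\qquad \xi_x(v)=\phi(v\otimes\delta_x),
\qquad f\in L^2_\R(\R),\ v\in L^2_\R(S_\beta).
\]
With $\sigma=(-\partial_t^2+m^2)^{1/2}$ and $0\le t-t'\le\beta$, their
covariances are
\begin{align}
\E[\phi(t,f)\phi(t',f')]&=\Bigl(f,\frac{(1+\rho)\e^{-(t-t')\epsilon}
+\rho\,\e^{(t-t')\epsilon}}{2\epsilon}f'\Bigr),\label{covt}\\
\E[\xi_x(v)\xi_{x'}(v')]&=\Bigl(v,\frac{\e^{-|x-x'|\sigma}}{2\sigma}v'\Bigr).
\label{covx}
\end{align}

Let $\Lambda_+=\,]0,\beta/2[\,\times\R$. Let $\Sigma_+$ and $\Sigma_I$ be
generated by the $\phi(k)$ with $k\in C_0^\infty(\Lambda_+)$ and
$k\in C_0^\infty(S_\beta\times I)$, respectively. The elements of $\cL$ which
have a version measurable for these $\sigma$-algebras form subalgebras $\cL_+$
and $\cL_I$. By continuity, $\phi(t,f)\in\cL_+$ for $0\le t\le\beta/2$ and
$\xi_x(v)\in\cL_I$ for $x\in\overline I$. Likewise $\xi_x(v)\in\cL_+$ if $v$
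vanishes outside $[0,\beta/2]$.

For $u\in C_0^\infty(S_\beta\times\R)$ the Cameron--Martin formula reads
$\E[F(\phi+u)]=\E[F\,\cE(C^{-1}u)]$. By H\"older's inequality the shift
$F\mapsto F(\cdot+u)$ is therefore continuous on $\cL$. It preserves $\cL_+$
and $\cL_I$, and it is the identity on $\cL_I$ if $u$ vanishes on
$S_\beta\times I$.

\subsection{The Osterwalder--Schrader map}

Let $H^{-1}_+$ be the closed span in $H^{-1}$ of the $\delta_t\otimes f$ with
$0\le t\le\beta/2$. By (\ref{covt}), the formula
$j(\delta_t\otimes f)=\e^{-t\lambda}\kappa f$ defines a real linear
contraction on $H_+^{-1}$ with
\begin{equation}\label{j}
(jk,jk')=C(rk,k').
\end{equation}
Let $\Exp(y)=\e^{a^*(y)}\Omega$. The $\cE(k)$ with $k\in H^{-1}_+$ are total
in $\cL_+$. By (\ref{j}), the formula $\cV\cE(k)=\Exp(jk)$ defines a
contraction $\cV\colon L^2(Q,\Sigma_+,\dd\phi_C)\to\cH$, and
\begin{equation}\label{OS}
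(\cV F',\cV F)=\E\bigl[\,\overline{RF'}\,F\bigr],\qquad
\e^{\ii\varphi(f)}\cV F=\cV\bigl(\e^{\ii\phi(0,f)}F\bigr).
\end{equation}
Moreover $\cV1=\Omega$, and $\cV U(t)=\e^{-tL}\cV$ on functions of the fields
at times in $[0,\beta/2-t]$. Thus $\cV$ is the quotient map of the
reconstruction theorem of \cite{KL}, written in the Araki--Woods
representation.

\section{Models with a bounded interaction region}\label{models}

Below, a Wick polynomial is the limit of the Wick polynomials of the mollified
field, each ordered with respect to its own variance.

\subsection{The spatially cutoff model at temperature $\beta^{-1}$}

The following facts from \cite{KL,GeJ1} define the objects whose limit is to
be taken.

The function $V_I=\int_I{:}P(\phi(0,x)){:}\,\dd x$ belongs to $\cL$, and so
does $\e^{-sV_I}$ for all $s>0$. It is additive in $I$, covariant under
translations and reflections of $x$, and measurable with respect to the
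$\phi(0,f)$ with $f\in C_0^\infty(I)$. Replacing $\phi(0,f)$ by $\varphi(f)$
turns it into a selfadjoint operator affiliated to $\cR(I)$. Set
\[
F_I=\exp\Bigl(-\int_0^{\beta/2}U(t)V_I\,\dd t\Bigr),\qquad
G_I=F_I\cdot RF_I,\qquad \dd\mu_I=\frac{G_I\,\dd\phi_C}{\E[G_I]} .
\]
By Jensen's inequality $F_I\in\cL_+\cap\cL_I$.

The operator $L+V_I$ is essentially selfadjoint on the intersection of the two
domains. Its closure $H_I$ defines the dynamics
$\tau^I_t(A)=\e^{\ii tH_I}A\e^{-\ii tH_I}$. The Feynman--Kac--Nelson formula
gives $\e^{-\beta H_I/2}\Omega=\cV F_I$, and
\begin{equation}\label{omegaI}
\omega_I(A)=\frac{(\cV F_I,A\,\cV F_I)}{\|\cV F_I\|^2}
\end{equation}
is a $(\tau^I,\beta)$-KMS state on $\cA''$, with Euclidean measure $\mu_I$.
The objects $\tau^l$, $\omega_l$, $\mu_l$ of \cite{GeJ2} correspond to
$I=\,]-l,l[$.

\subsection{The model on the circle at temperature $0$}\label{circle}

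Let $\{v_n\}_{n\in\Z}$ be a real orthonormal basis of eigenfunctions of
$\sigma$, with eigenvalues $\sigma_n=((2\pi n/\beta)^2+m^2)^{1/2}$. By
(\ref{covx}), the processes $x\mapsto\sqrt{2\sigma_n}\,\xi_x(v_n)$ are
independent Ornstein--Uhlenbeck processes with covariances
$\e^{-\sigma_n|x-x'|}$. Together they form a stationary Markov process $\xi_x$
with values in $\R^\Z$. The law $\nu$ of $\xi_x$ is a product of standard
Gaussians, and the $\xi_x$ with $x\in I$ generate $\Sigma_I$ up to null sets.

The space $\cK=L^2(\nu)$ is the Fock space of the circle. Its vacuum is the
function $1$, its fields $\xi(v)$ act by multiplication, and the transition
semigroup of $\xi_x$ is $\e^{-sH_0}$ with $H_0=\dd\Gamma(\sigma)$. We use the
following classical facts \cite{SHK,Si,HK}. The function
$\VC=\int_{S_\beta}{:}P(\xi(t)){:}\,\dd t$ lies in every $L^p(\nu)$,
$p<\infty$. The operator $H_0+\VC$ is essentially selfadjoint and bounded from
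below, and its closure $H$ satisfies
\begin{equation}\label{FKN}
(\psi,\e^{-(b-a)H}\psi')=\E\Bigl[\,\overline{\psi(\xi_a)}\,
\e^{-\int_a^b\VC(\xi_x)\dd x}\,\psi'(\xi_b)\Bigr],\qquad a<b .
\end{equation}
Adding a constant to $P$ does not change $\tau^I$, $\omega_I$ or $\mu_I$.
\emph{We choose this constant so that the bottom of the spectrum of $H$ is
$0$.}

\section{Transfer operators}\label{transfer}

In this section we associate operators on $\cK$ first to functions of the
Euclidean field in a strip, and then to local observables.

\subsection{Functions of the Euclidean field}

For $I=\,]a,b[$ and $Y\in\cL_I$ we define $T_I(Y)$ by
\begin{equation}\label{T}
(\psi,T_I(Y)\psi')=\E\bigl[\,\overline{\psi(\xi_a)}\,Y\,\psi'(\xi_b)\bigr],
\qquad\psi,\psi'\in\cK .
\end{equation}

\begin{lemma}\label{HS}
The operator $T_I(Y)$ is Hilbert--Schmidt, and
$\|T_I(Y)\|_{\rm HS}\le c\|Y\|_{L^p}$ with $c,p<\infty$ depending only on
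$|I|$. If $Y>0$, its kernel is strictly positive almost everywhere. For
$Y\in\cL_{]a,b[}$ and $Y'\in\cL_{]b,b'[}$,
\begin{equation}\label{markov}
T_{]a,b'[}(YY')=T_{]a,b[}(Y)\,T_{]b,b'[}(Y').
\end{equation}
\end{lemma}

\begin{proof}
The $n$-th components of $\xi_a$ and $\xi_b$ are standard Gaussians with
correlation $\varrho_n=\e^{-|I|\sigma_n}$. Let $D_n$ be their joint density
with respect to two independent standard Gaussians. A Gaussian integration
gives
\[
\int D_n^{1+q}\,\dd\nu\,\dd\nu=(1-\varrho_n^2)^{-q/2}(1-q^2\varrho_n^2)^{-1/2},
\qquad |q|<\e^{m|I|}.
\]
Since $\sum\varrho_n^2<\infty$, the product of these numbers over $n$ is finite
and nonzero. For $q=-1/2$ this is Kakutani's criterion \cite{Ka} for the
equivalence of two product measures. So the law of $(\xi_a,\xi_b)$ has the
density $D=\prod_nD_n>0$ with respect to $\nu\otimes\nu$. Now fix
$1<q<\e^{m|I|}$, with conjugate exponent $q'$. By Fatou's lemma
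$\E[D(\xi_a,\xi_b)^q]=\int D^{1+q}\,\dd\nu\,\dd\nu<\infty$.

The kernel of $T_I(Y)$ is $D\cdot\E[Y\,|\,\xi_a,\xi_b]$. It is positive if
$Y>0$, and the square of its $L^2$ norm is at most
\[
\E\bigl[D(\xi_a,\xi_b)|Y|^2\bigr]\le
\E\bigl[D(\xi_a,\xi_b)^q\bigr]^{1/q}\,\|Y\|^2_{L^{2q'}} .
\]
Finally, (\ref{markov}) is the Markov property at $b$.
\end{proof}

The next lemma is H\o egh-Krohn's observation.

\begin{lemma}\label{gap}
We have $T_I(G_I)=\e^{-|I|H}$. There are a strictly positive unit vector
$\OC\in\cK$ and $\gamma>0$ such that $H\OC=0$ and
\begin{equation}\label{gapeq}
\bigl\|\e^{-sH}-|\OC\rangle\langle\OC|\bigr\|\le\e^{-\gamma s},\qquad s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be a test function. Since
$\E[{:}\phi(k')^n{:}\,\cE(k)]=C(k',k)^n$, the two functions
$\int_{S_\beta}U(t)V_I\,\dd t$ and $\int_I\VC(\xi_x)\,\dd x$ have the same
scalar product with $\cE(k)$, namely
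$\int_{S_\beta\times I}P(Ck)\,\dd t\,\dd x$. Hence they are equal, and the
first claim is (\ref{FKN}).

By Lemma \ref{HS}, $\e^{-H}$ is compact and has a strictly positive kernel. Its
largest eigenvalue, which is $1$, is therefore isolated. By the
Perron--Frobenius theorem \cite[Theorem XIII.43]{RS} it is simple and has a
strictly positive eigenfunction.
\end{proof}

\subsection{Local observables}

Let $\theta(t)=\cos^2(\pi t/\beta)$. This is a smooth even function on
$S_\beta$ with $\theta(0)=1$ and
$\theta'(0)=\theta(\beta/2)=\theta'(\beta/2)=0$. For $A=W(f,g)$ we set
\[
u=\theta\otimes g,\qquad w=\one_{\Lambda_+}C^{-1}u ,
\]
and define a continuous operator $\widehat A$ on $\cL_+$ by
\begin{equation}\label{hat}
(\widehat AF)(\phi)=\e^{\ii\phi(0,f)-\phi(w)-\frac12(u,w)}\,F(\phi+u).
\end{equation}
Here $(u,w)$ is the $L^2$ scalar product. We extend $A\mapsto\widehat A$
linearly. Since $C^{-1}$ is a differential operator, $w$ is supported in
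$S_\beta\times\operatorname{supp}g$. So $\widehat A$ preserves
$\cL_+\cap\cL_I$ if $A\in\cW(I)$.

\begin{lemma}\label{shift}
For $A\in\cW(I)$ and $F\in\cL_+$ we have $A\,\cV F=\cV\widehat AF$.
\end{lemma}

\begin{proof}
By linearity, continuity and (\ref{OS}), it suffices to treat
$A=\e^{\ii\pi(g)}$ and $F=\cE(k)$ with $k\in H_+^{-1}$. We first compute
\[
y:=jw=\int_0^{\beta/2}(-\theta''+\theta\lambda^2)\,\e^{-t\lambda}\kappa g\,\dd t
=\Bigl[-(\theta'+\theta\lambda)\,\e^{-t\lambda}\kappa g\Bigr]_0^{\beta/2}
=\lambda\kappa g .
\]
Thus $A=\e^{\ii\Phi(\ii y)}=\e^{a(y)-a^*(y)}$, and
\[
A\,\cV\cE(k)=\e^{(y,jk)-\frac12\|y\|^2}\Exp(jk-y).
\]
On the other hand, (\ref{hat}) gives
\[
\widehat A\,\cE(k)=\e^{(u,k)-C(w,k)-\frac12[(u,w)-C(w,w)]}\,\cE(k-w).
\]
As $u$ is even in $t$, we have $u-Cw=Crw$. By (\ref{j}) the last exponent is
therefore $C(rw,k)-\frac12C(rw,w)=(y,jk)-\frac12\|y\|^2$. Applying $\cV$
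proves the lemma.
\end{proof}

We define the \emph{transfer operator} of $A\in\cW(I)$ by
\[
K_I(A)=T_I\bigl(RF_I\cdot\widehat AF_I\bigr).
\]

\begin{lemma}\label{K}
The linear maps $K_I\colon\cW(I)\to\mathcal B(\cK)$ have the following
properties.
\begin{enumerate}
\item $K_I(\one)=\e^{-|I|H}$ and
$\omega_I(A)=(1,K_I(A)1)/(1,\e^{-|I|H}1)$.
\item $K_{]a,b'[}(AA')=K_{]a,b[}(A)\,K_{]b,b'[}(A')$ for $A\in\cW(]a,b[)$ and
$A'\in\cW(]b,b'[)$.
\item $K_{I+x}(\alpha_x(A))=K_I(A)$ and $K_{-I}(\Theta A\Theta)=K_I(A)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity is Lemma \ref{gap}. By (\ref{OS}) and Lemma
\ref{shift}, $(1,K_I(A)1)=(\cV F_I,A\,\cV F_I)$. Now use (\ref{omegaI}).

(ii) Call the two intervals $I$ and $I'$, so that $F_{]a,b'[}=F_IF_{I'}$. We may
take $A=W(f,g)$ and $A'=W(f',g')$. Since the supports are disjoint,
$AA'=W(f+f',g+g')$ and $(u,w')=(u',w)=0$. Also, $F_I$ is invariant under the
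shift by $u'$, and $F_{I'}$ under the shift by $u$. Hence
$\widehat{AA'}(F_IF_{I'})=\widehat AF_I\cdot\widehat{A'}F_{I'}$, and
(\ref{markov}) applies.

(iii) The first identity follows from the translation invariance of
$\dd\phi_C$. By (\ref{T}) and reflection invariance,
$T_I(Y)^*=T_{-I}(Y^\#)$, where $Y^\#$ is obtained from $Y$ by complex
conjugation and the reflection $x\mapsto-x$. This operation turns $F_I$ into
$F_{-I}$, and it replaces $(f,g)$ by $(-\check f,\check g)$ in (\ref{hat}). By
(\ref{PT}) the second identity holds for Weyl operators, and both of its sides
are antilinear in $A$.
\end{proof}

\subsection{The multiple reflection bound}

\begin{proposition}\label{key}
$\|K_I(A)\|\le\|A\|$ for all $A\in\cW(I)$.
\end{proposition}

\begin{proof}
Let $\psi=\e^{\ii\xi(v)}\in\cK$ with $v\in L^2_\R(S_\beta)$. We first show
that for every interval $J=\,]a,b[$,
\begin{equation}\label{weak}
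|(\psi,K_J(B)\psi)|\le\|B\|,\qquad B\in\cW(J).
\end{equation}
Write $v=v_++rv_-$ with $v_\pm$ vanishing outside $[0,\beta/2]$, and set
\[
Y=\e^{\ii\xi_b(v_+)-\ii\xi_a(v_+)},\qquad
Y'=\e^{\ii\xi_a(v_-)-\ii\xi_b(v_-)} .
\]
Then $Y,Y'\in\cL_+$ and
$\overline{\psi(\xi_a)}\,\psi(\xi_b)=\overline{RY'}\,Y$. The shifts which occur
in $\widehat B$ vanish near $x=a$ and $x=b$, so
$Y\widehat BF_J=\widehat B(YF_J)$. By (\ref{OS}) and Lemma \ref{shift},
\[
(\psi,K_J(B)\psi)=\E\bigl[\,\overline{R(Y'F_J)}\;\widehat B(YF_J)\bigr]
=\bigl(\cV(Y'F_J),B\,\cV(YF_J)\bigr).
\]
Since $|Y|=1$ and $H\ge0$,
\[
\|\cV(YF_J)\|^2=\E\bigl[\,\overline{RY}\,Y\,G_J\bigr]\le\E[G_J]
=(1,\e^{-|J|H}1)\le1 .
\]
The same holds for $Y'$. This proves (\ref{weak}).

Now let $K=K_I(A)$ and $n\ge1$. Divide an interval $J$ of length $2n|I|$ into
$2n$ equal parts. Place translates of $\Theta A\Theta$ and of $A$ alternately
in these parts, and let $B\in\cW(J)$ be their product. Then
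$\|B\|\le\|A\|^{2n}$, and $K_J(B)=(K^*K)^n$ by Lemma \ref{K} (ii) and (iii).
Hence (\ref{weak}) gives
\[
(\psi,(K^*K)^n\psi)\le\|A\|^{2n}\qquad\text{for all }n .
\]
So $\psi$ belongs to the spectral subspace of $K^*K$ for $[0,\|A\|^2]$. The
vectors $\e^{\ii\xi(v)}$ are total in $\cK$, so this subspace is all of $\cK$.
\end{proof}

\section{The thermodynamic limit}\label{limit}

Limits in $J$ are taken along the intervals ordered by inclusion. They include
the limit along $J=\,]-l,l[$ as $l\to\infty$.

\subsection{The limiting dynamics}

\begin{theorem}[Limiting dynamics]\label{dyn}
Let $B\in\cR(I)$. For $J\supset I_t$ the operator $\tau^J_t(B)$ belongs to
$\cR(I_t)$ and does not depend on $J$. For every $B\in\cA$ the norm limit
$\tau_t(B)=\lim_J\tau_t^J(B)$ exists, locally uniformly in $t$. It defines a
group of $*$-automorphisms of $\cA$ which commutes with the $\alpha_x$.
\end{theorem}

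\begin{proof}
Let $\eta^J_s(B)=\e^{\ii sV_J}B\e^{-\ii sV_J}$. If $I'\subset J$, additivity
and locality show that $\eta^J_s$ coincides with $\eta_s^{I'}$ on $\cR(I')$ and
preserves this algebra. By Trotter's formula, $\tau_t^J(B)$ is the strong limit
of $(\tau^\circ_{t/n}\circ\eta^J_{t/n})^n(B)$. By (\ref{speed}) these operators
lie in $\cR(I_t)$ and do not depend on $J\supset I_t$. This proves the first
claim. The second follows because the $\tau^J_t$ are isometric. The group law
and the relation $\alpha_x\circ\tau^J_t=\tau^{J+x}_t\circ\alpha_x$ pass to the
limit.
\end{proof}

\subsection{The limiting state}

Let $\gamma$ be as in Lemma \ref{gap}, and let $c_0=(\OC,1)\in\,]0,1]$.

\begin{theorem}[Limiting state]\label{state}
The limit $\omega_\beta(A)=\lim_J\omega_J(A)$ exists for all $A\in\cA$. For
$I\subset J$,
\begin{equation}\label{rate}
|\omega_J(A)-\omega_\beta(A)|\le3c_0^{-2}\,
\e^{-\gamma\dist(I,\R\setminus J)}\|A\|,\qquad A\in\cR(I).
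\end{equation}
Moreover:
\begin{enumerate}
\item $\omega_\beta$ is a $(\tau,\beta)$-KMS state;
\item its restriction to each $\cR(I)$ is normal;
\item $\omega_\beta\circ\alpha_x=\omega_\beta$ for all $x\in\R$;
\item $\omega_\beta(A\alpha_x(B))\to\omega_\beta(A)\omega_\beta(B)$ as
$|x|\to\infty$, for all $A,B\in\cA$. If $A\in\cR(I)$ and $B\in\cR(I')$ with $I$
and $I'$ disjoint, then
\begin{equation}\label{cluster}
|\omega_\beta(AB)-\omega_\beta(A)\omega_\beta(B)|\le
\e^{-\gamma\dist(I,I')}\|A\|\,\|B\| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\,]a,b[$, $J=\,]a-s,b+s'[$, $d=\min(s,s')$ and $A\in\cW(I)$. By Lemma
\ref{K} (i) and (ii),
\[
\omega_J(A)=\frac{(\e^{-sH}1,K_I(A)\,\e^{-s'H}1)}{(1,\e^{-|J|H}1)} .
\]
By (\ref{gapeq}) and Proposition \ref{key}, the numerator differs from
$c_0^2(\OC,K_I(A)\OC)$ by at most $2\e^{-\gamma d}\|A\|$. The denominator lies
between $c_0^2$ and $c_0^2+\e^{-\gamma d}$. Hence (\ref{rate}) holds on
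$\cW(I)$, with
\begin{equation}\label{explicit}
\omega_\beta(A)=(\OC,K_I(A)\OC),\qquad A\in\cW(I).
\end{equation}
By Kaplansky's density theorem, a normal functional on $\cR(I)$ has the same
norm as its restriction to $\cW(I)$. The vector states $\omega_J$ thus form a
Cauchy net in the predual of $\cR(I)$. This proves convergence on $\cR(I)$,
together with (\ref{rate}) and (ii). Convergence extends to the norm closure
$\cA$ because $\|\omega_J\|=1$.

On $\cW(I)$, property (iii) follows from (\ref{explicit}) and Lemma \ref{K}
(iii). It extends to $\cR(I)$ by (ii), and then to $\cA$.

For (iv), let $I'$ lie to the right of $I$, and let $A\in\cW(I)$ and
$B\in\cW(I')$. Then
\[
\omega_\beta(AB)=\bigl(\OC,K_I(A)\,\e^{-\dist(I,I')H}K_{I'}(B)\,\OC\bigr),
\]
so (\ref{cluster}) follows from (\ref{gapeq}) and Proposition \ref{key}. By
(ii) and Kaplansky's theorem it extends to $A\in\cR(I)$, and then to
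$B\in\cR(I')$. As $A$ and $B$ commute, the order of the intervals is
irrelevant. The first claim in (iv) follows by norm approximation.

For (i), let $A,B\in\cA$. We claim that, locally uniformly in $t$,
\[
\omega_J(A\tau^J_t(B))\to\omega_\beta(A\tau_t(B)),\qquad
\omega_J(\tau^J_t(B)A)\to\omega_\beta(\tau_t(B)A).
\]
By norm approximation we may assume that $A,B\in\cR(I)$. For $|t|\le t_0$ and
$J\supset I_{t_0}$ we have $\tau_t^J(B)=\tau_t(B)\in\cR(I_{t_0})$, so the claim
follows from (\ref{rate}). By the KMS condition for $\omega_J$, the two
left-hand sides are the boundary values of a function which is continuous on
$0\le\im z\le\beta$, holomorphic inside and bounded by $\|A\|\,\|B\|$. By Lemma
\ref{strip} the same is true of their limits.
\end{proof}

\section{The interacting path space}\label{path}

In this section we construct the Euclidean measure and relate it to
$\omega_\beta$.

\subsection{The measure and its sharp-time fields}

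\begin{theorem}[Limiting measure]\label{measure}
There is a probability measure $\mu$ on $(Q,\Sigma)$ with the following
properties.
\begin{enumerate}
\item For every $I$ and every $\Sigma_I$-measurable $Y\in\cL$,
\[
\lim_J\int Y\,\dd\mu_J=\int Y\,\dd\mu=(\OC,T_I(YG_I)\OC).
\]
This covers $\e^{\ii\phi(k)}$, $\prod_i\phi(k_i)$ and
$\prod_i\e^{\ii\phi(t_i,f_i)}$ for compactly supported test functions.
\item $\mu$ is invariant under translations in $t$ and $x$ and under the
reflection of $t$.
\item Let $p<\infty$. Then $\phi(k)\in L^p(\mu)$ for
$k\in\cS(S_\beta\times\R)$. If $f\in\cS(\R)$ and smooth functions $h_n$
converge to $\delta_t$ in $H^{-1}(S_\beta)$, then $\phi(h_n\otimes f)$
converges in $L^p(\mu)$. The limit $\phi(t,f)\in L^p(\mu)$ is continuous in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\,]a,b[$ and $J=\,]a-s,b+s'[$. By (\ref{markov}) and Lemma \ref{gap},
\[
\int Y\,\dd\mu_J=\frac{(\e^{-sH}1,T_I(YG_I)\,\e^{-s'H}1)}{(1,\e^{-|J|H}1)}
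\longrightarrow(\OC,T_I(YG_I)\OC)=:\langle Y\rangle .
\]
On $\Sigma_I$, the functional $\langle\cdot\rangle$ is given by the probability
measure $\OC(\xi_a)G_I\OC(\xi_b)\,\dd\phi_C$. By Lemma \ref{HS} and H\"older's
inequality, $|\langle Y\rangle|\le c\|Y\|_{L^q}$ with $c,q$ depending only on
$|I|$.

Choose a smooth partition of unity $\chi_n(x)=\chi(x-n)$, $n\in\Z$, with $\chi$
compactly supported. The last bound applies to $|\phi(\chi_nk)|^p$, uniformly
in $n$. By Minkowski's inequality and the formula for Gaussian moments,
\begin{equation}\label{N}
\langle|\phi(k)|^p\rangle^{1/p}\le c_pN(k),\qquad
N(k):=\sum_n\|\chi_nk\|_{-1},
\end{equation}
for all compactly supported $k\in H^{-1}$. The norm $N$ is continuous on
$\cS(S_\beta\times\R)$. So the positive definite functional
$k\mapsto\langle\e^{\ii\phi(k)}\rangle$ on $C_0^\infty$, which is Lipschitz for
$N$, extends continuously to $\cS$. By Minlos' theorem it is the Fourier
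transform of a probability measure $\mu$. On $\Sigma_I$ this measure agrees
with $\langle\cdot\rangle$, since the Fourier transforms agree. This proves (i).

The limit $\langle\cdot\rangle$ inherits the invariance of the $\mu_J$ under
$U(t)$ and $R$. It is invariant under space translations because these only
translate $J$. This proves (ii).

By (\ref{N}), the map $k\mapsto\phi(k)\in L^p(\mu)$ extends continuously to the
$N$-closure of $C_0^\infty$. The extension agrees with the given $\phi(k)$ for
$k\in\cS$, by pointwise convergence, and for compactly supported
$k\in H^{-1}$, by (\ref{N}). Since $C\le\sigma^{-2}$,
\[
N(h\otimes f)\le\|\sigma^{-1}h\|_{L^2}\sum_n\|\chi_nf\|_{L^2}.
\]
As $t\mapsto\delta_t$ is continuous in $H^{-1}(S_\beta)$, we obtain (iii).
\end{proof}

We next recover the formulas of \cite[Theorem 7.2]{GeJ2}. For
$k\in\cS(S_\beta\times\R)$ and $I=\,]a,b[$ set $k_x=k(\cdot,x)$ and
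$W_{[a,b]}(k)=T_I(\e^{\ii\phi(\one_Ik)}G_I)$.

\begin{proposition}\label{formulas}
The family $W_{[a,b]}=W_{[a,b]}(k)$ is the unique locally bounded solution of
the heat equation $\partial_bW_{[a,b]}=W_{[a,b]}(-H+\ii\xi(k_b))$ in its
integral form
\begin{equation}\label{heat}
W_{[a,b]}=\e^{-(b-a)H}+\ii\int_a^bW_{[a,x]}\,\xi(k_x)\,\e^{-(b-x)H}\dd x .
\end{equation}
Moreover $\int\e^{\ii\phi(k)}\dd\mu=\lim_{a\to-\infty,\,b\to\infty}
(\OC,W_{[a,b]}\OC)$, and
\[
\int\phi(k)^n\dd\mu=n!\int_{x_1<\dots<x_n}\Bigl(\OC,
\prod_{i=1}^{n-1}\bigl[\xi(k_{x_i})\e^{-(x_{i+1}-x_i)H}\bigr]\,
\xi(k_{x_n})\OC\Bigr)\dd x_1\cdots\dd x_n .
\]
\end{proposition}

\begin{proof}
We have $\phi(\one_Ik)=\int_I\xi_x(k_x)\,\dd x$, with an integrand which is
continuous in $\cL$. By (\ref{T}),
\begin{equation}\label{insert}
T_{]x,b[}\bigl(\xi_x(v)G_{]x,b[}\bigr)=\xi(v)\,\e^{-(b-x)H}.
\end{equation}
Apply $T_I(\,\cdot\;G_I)$ to the identity
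$\e^{\ii\phi(\one_Ik)}=1+\ii\int_a^b\e^{\ii\phi(\one_{]a,x[}k)}\xi_x(k_x)\,\dd x$.
By (\ref{markov}) and (\ref{insert}) this gives (\ref{heat}). The $W_{[a,b]}$
are contractions, since $|W_{[a,b]}\psi|\le\e^{-(b-a)H}|\psi|$.

For uniqueness, note that $H_0+2\VC$ is bounded from below, by Subsection
\ref{circle} applied to $2P$. Hence $H_0\le2H+c$. The Fock space bound
$\xi(v)^2\le c\|v\|^2(H_0+1)$ then gives
$\|\xi(v)\e^{-sH}\|\le c\|v\|(1+s^{-1/2})$. So (\ref{heat}) is a Volterra
equation with an integrable singularity, and uniqueness follows by iteration.

By Theorem \ref{measure} (i),
$(\OC,W_{[a,b]}\OC)=\int\e^{\ii\phi(\one_Ik)}\dd\mu$. Together with
(\ref{markov}) and (\ref{insert}), it also shows that the integrand in the
moment formula equals $\int\prod_i\xi_{x_i}(k_{x_i})\,\dd\mu$. This proves the
moment formula with $\one_Ik$ in place of $k$. By H\"older's inequality and
(\ref{N}) the integrand is bounded by $c\prod_i\|k_{x_i}\|_{L^2}$. Since
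$N(k-\one_Ik)\to0$, both formulas follow on letting $I$ increase to $\R$.
\end{proof}

\subsection{The associated KMS system}

Let $\Sigma_0$ be generated by the $\phi(0,f)$ with $f\in\cS(\R)$. To each
OS-positive $\beta$-periodic path space the reconstruction theorem of
\cite{KL} assigns a KMS system $(\tilde\tau,\tilde\omega)$. For bounded
$\Sigma_0$-measurable $A_i$, its Green's function
$\tilde\cG(t)=\tilde\omega(\prod_{i=1}^n\tilde\tau_{t_i}(A_i))$ extends
holomorphically \cite{A2} to the tube
\[
\cT=\{z\in\mathbb C^n\mid\im z_1<\dots<\im z_n<\im z_1+\beta\}.
\]
It is continuous on $\overline\cT$, bounded by $\prod\|A_i\|$, and satisfies
$\tilde\cG(\ii s)=\int\prod_iU(s_i)A_i\,\dd\mu$ for $\ii s\in\cT$. The Green's
function $\cG_J$ of $(\tau^J,\omega_J)$ has the same properties, with $\mu_J$
in place of $\mu$.

\begin{theorem}[Limiting path space]\label{pathspace}
$(Q,\Sigma,\Sigma_0,U(t),R,\mu)$ is a $\beta$-periodic, OS-positive
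generalized path space. Let $A_1,\dots,A_n$ be bounded Borel functions of
finitely many time-zero fields with test functions in $C_0^\infty(\R)$. Then
\[
\tilde\omega\Bigl(\prod_{i=1}^n\tilde\tau_{t_i}(A_i)\Bigr)=
\omega_\beta\Bigl(\prod_{i=1}^n\tau_{t_i}(A_i)\Bigr),\qquad t\in\R^n .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{measure}, $U(t)$ and $R$ preserve $\mu$. The group $U(t)$ is
$\beta$-periodic. It is strongly continuous on $L^2(\mu)$, as one sees on the
total set of the $\e^{\ii\phi(k)}$. The reflection $R$ fixes the
$\Sigma_0$-measurable functions. Since
$\phi(h\otimes f)=\int h(t)\phi(t,f)\,\dd t$, the translates of $\Sigma_0$
generate $\Sigma$ up to null sets. So we have a generalized path space.

Let $F$ be a bounded function of finitely many $\phi(t,f)$ with
$0\le t\le\beta/2$ and $f\in C_0^\infty(\R)$. By (\ref{OS}),
\[
\int\overline{RF}\,F\,\dd\mu=\lim_J\frac{\|\cV(FF_J)\|^2}{\E[G_J]}\ge0 .
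\]
Such $F$ are dense among the square integrable functions of the fields at times
in $[0,\beta/2]$. This proves OS-positivity.

By Theorem \ref{measure} (i), $\cG_J\to\tilde\cG$ at the imaginary points of
$\cT$. By Vitali's theorem the convergence is locally uniform in $\cT$. By
Theorem \ref{dyn} and (\ref{rate}), $\cG_J(t)$ converges to
$\omega_\beta(\prod_i\tau_{t_i}(A_i))$ locally uniformly on $\R^n$. Fix
$t,s\in\R^n$ with $\ii s\in\cT$. Lemma \ref{strip} applies to the functions
$z\mapsto\cG_J(t+zs)$ on $0\le\im z\le1$. Their limit is continuous, and it
equals $\tilde\cG(t+zs)$ for $\im z>0$. Hence it equals $\tilde\cG(t)$ at $z=0$.
\end{proof}

\appendix
\section{A lemma on holomorphic functions}\label{app}

\begin{lemma}\label{strip}
Let $\{u_J\}$ be a uniformly bounded net of functions which are continuous on a
strip $0\le\im z\le b$ and holomorphic in its interior. If it converges locally
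uniformly on both boundary lines, then it converges locally uniformly on the
closed strip.
\end{lemma}

\begin{proof}
The function $\e^{-z^2}(u_J(z)-u_{J'}(z))$ vanishes at infinity in the strip,
so its modulus is largest on the boundary. There it tends to $0$ uniformly as
$J$ and $J'$ increase.
\end{proof}

\end{document}
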